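\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathbf N}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title{Projectivity and paracompactness of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove noncommutative versions of Helemskii's theorem that $C_0(\Omega)$ is a projective Banach module over itself exactly when $\Omega$ is paracompact. Call a closed left ideal of a $C^*$-algebra paracompact if it is generated by pairwise orthogonal positive elements. In every $C^*$-algebra, the paracompact left ideals are precisely those which are projective with constant one. The restriction on the constant can be dropped under a local Suslin condition, which holds whenever there is a faithful densely defined weight. In particular, a $C^*$-algebra on a separable Hilbert space is left projective if and only if it has a strictly positive element. We also prove a decomposition theorem of Kaplansky type for all projective left ideals. It leads to a complete description of left projective subhomogeneous $C^*$-algebras and to criteria for continuous fields which need not be locally trivial.
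\end{abstract}

\maketitle

\section{Introduction}

Projective modules are the basic tool for computing the continuous Hochschild cohomology of a Banach algebra, and the first modules to be tested for projectivity are the algebra itself and its closed left ideals. For commutative $C^*$-algebras the question was settled by Helemskii in 1970: a closed ideal is projective if and only if its spectrum is paracompact \cite{He1}. This paper is concerned with what takes the place of that theorem for noncommutative $C^*$-algebras.

The following results are known. Phillips and Raeburn \cite{PhR} and Lykova \cite{Ly1} proved that a strictly positive element is sufficient for left projectivity. Every closed left ideal of a separable $C^*$-algebra is projective \cite{Ly1}, and the same holds in the category of quantum modules \cite{He3}. If all closed left ideals of a $C^*$-algebra are projective, then its commutative $C^*$-subalgebras have the same property \cite{Ly2}. The much stronger properties of metric and topological projectivity were characterised by Nemesh \cite{Ne}. The closest work to ours is that of Cushing and Lykova \cite{CL}. They drew attention to the difficulty of describing all left projective $C^*$-algebras, and obtained criteria for algebras defined by locally trivial continuous fields. They also showed that a \emph{commutative} $C^*$-algebra on a separable Hilbert space is left projective only if it has a strictly positive element. The necessary conditions in \cite{He1,Ly2,CL} are obtained by way of a locally compact space attached to the algebra, and a general $C^*$-algebra offers no suitable space.

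We work instead with a Hilbert space which a splitting of the multiplication map determines inside the ideal. Call a closed left ideal $L$ of a $C^*$-algebra $\A$ \emph{paracompact} if it is generated by pairwise orthogonal positive elements. Our main results are as follows.
\begin{enumerate}
\item For arbitrary $\A$, the ideal $L$ is projective with constant one if and only if it is paracompact. This is also equivalent to the existence of a partition of unity in $L$, and to Kasparov's stabilization property for $L$ (Theorem \ref{one}).
\item If $\A$ satisfies a local Suslin condition, then $L$ is projective if and only if it is paracompact (Theorem \ref{suslin}). This applies to every $C^*$-algebra with a faithful densely defined weight. In particular, \emph{any} $C^*$-algebra on a separable Hilbert space is left projective if and only if it has a strictly positive element (Corollary \ref{sepH}). For such algebras this is the converse of the theorem of Phillips, Raeburn and Lykova.
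\item For arbitrary $\A$, a projective $L$ is built up from $\{0\}$ by a transfinite succession of countably generated direct summands (Theorem \ref{kap}). This is an analogue of Kaplansky's theorem on projective modules over a ring \cite{Ka}. If $\A$ is subhomogeneous, then $L$ is projective if and only if it is an unconditional sum of countably generated left ideals (Theorem \ref{subhom}).
\end{enumerate}
Example \ref{plank} shows that the constant one in (1) cannot be replaced by $1+\varepsilon$, and that some hypothesis on $\A$ is needed in (2). One question remains open: outside the cases just listed, we do not know whether the decomposition in (3) can always be made unconditional.

Section \ref{defs} contains definitions and notation. In Section \ref{nec} we construct the Hilbert space and show that its orthonormal bases give frames for $L$. Frames in Hilbert modules were introduced by Frank and Larson \cite{FL}; on their existence and non-existence see \cite{Li,Fu,AH}. Section \ref{dec} is devoted to the decomposition theorem and Section \ref{suff} to sufficient conditions. The criteria above are deduced in Sections \ref{para} and \ref{sus}. In Section \ref{fields} we consider continuous fields of non-zero $\sigma$-unital $C^*$-algebras, without local triviality. We determine exactly which spaces carry such a field with a left projective algebra, and we describe all these fields over locally separable spaces.

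\section{Definitions and notation}\label{defs}

Our general references are \cite{He2} for homology, \cite{Di,Pe} for $C^*$-algebras and \cite{En} for topology. The word countable includes finite, and morphisms of modules are bounded.

Let $\A$ be a $C^*$-algebra. We write $\A_+=\A\oplus_1\CC$ for its Banach algebra unitization and $\widetilde\A$ for the same algebra with its $C^*$-norm. For a closed left ideal $L$, let $\pi:\A_+\pt L\to L$ be the multiplication map. We say that $L$ is \emph{$C$-projective}, or projective with constant $C$ (compare \cite{Wh}), if there is a morphism of left $\A$-modules
\[
\rho:L\to\A_+\pt L\quad\text{with}\quad \pi\circ\rho=\id_L,\quad \|\rho\|\le C .
\]
The ideal is \emph{projective} if it is $C$-projective for some $C$. Since $\overline{\A L}=L$, the values of $\rho$ lie in $\A\pt L$. The algebra $\A$ is \emph{left projective} if the ideal $L=\A$ is projective, and \emph{hereditarily projective} if all its closed left ideals are. By \cite[Proposition IV.2.10(I)]{He2}, left projectivity of $\A$ is equivalent to the vanishing of the continuous Hochschild cohomology group $\HH^2(\A,X)$ for all \emph{right annihilator} Banach $\A$-bimodules $X$, that is, those with $X\cdot\A=\{0\}$.

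A closed left ideal $L$ has an increasing right approximate identity of positive contractions. It converges strongly in $\A^{**}$ to a projection $p_L$, and $L=\{x\in\A:xp_L=x\}$. A family \emph{generates} $L$ if $L$ is the smallest closed left ideal containing it. Positive elements of $L$ generate $L$ exactly when the supremum of their support projections is $p_L$. An ideal generated by a bounded sequence $(x_n)$ equals $\overline{\A h}$, where $h=\sum 2^{-n}x_n^*x_n$. In particular, $\A$ is countably generated as a left ideal if and only if it has a strictly positive element, that is, it is \emph{$\sigma$-unital}.

\begin{definition}
Let $L$ be a closed left ideal of $\A$.

(i) $L$ is \emph{paracompact} if it is generated by a family of pairwise orthogonal positive elements.

(ii) A \emph{partition of unity} for $L$ is a family $(h_i)$ of positive elements of $L$ such that $x=\sum_i xh_i$, with unconditional norm convergence, for every $x\in L$.

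(iii) A \emph{frame} for $L$ is a family $(a_i)$ in $L$ such that $c\,p_L\le\sum_i a_i^*a_i\le C\,p_L$ for some $c,C>0$, the sum being taken in the strong topology of $\A^{**}$.

(iv) $L$ is the \emph{$K$-unconditional sum} of closed left ideals $D_\alpha\subset L$ if their linear span is dense in $L$ and
$\|\sum\varepsilon_\alpha x_\alpha\|\le K\|\sum x_\alpha\|$
for all finite families $x_\alpha\in D_\alpha$ and all signs $\varepsilon_\alpha=\pm1$.
\end{definition}

A frame generates $L$. For $L=\A=C_0(\Omega)$, condition (i) says that $\Omega$ is a disjoint union of $\sigma$-compact open sets, which is equivalent to paracompactness of $\Omega$; see \cite[Section 5.1]{En}. In (iii) we have a frame of the left Hilbert module $L$, with inner product $xy^*$, in the weak (not necessarily standard) sense of \cite{FL}.

\begin{lemma}\label{maps}
Let $T:L\to\A$ be a morphism of left $\A$-modules. Then $(Tx)(Tx)^*\le\|T\|^2xx^*$ for all $x\in L$. Hence $\|\sigma(Tx)\|\le\|T\|\,\|\sigma(x)\|$ for every $*$-homomorphism $\sigma$ on $\A$.
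\end{lemma}
\begin{proof}
Let $(e_\nu)$ be a contractive right approximate identity of $L$ and let $m\in\A^{**}$ be a weak-$*$ cluster point of $(Te_\nu)$. Then $\|m\|\le\|T\|$ and $Tx=\lim x\,Te_\nu=xm$.
\end{proof}

\begin{lemma}\label{star}
Suppose that $L$ is generated by positive elements $h_i$, $i\in I$, and that for each $j$ the set $\{i:h_ih_j\ne0\}$ is countable. Then $L$ is paracompact.
\end{lemma}
\begin{proof}
Join $i$ and $j$ by an edge when $h_ih_j\neq0$. Each component $J$ of this graph is countable. Put $k_J=\sum_{i\in J}t_ih_i$, with $t_i>0$ so small that the series converges absolutely. The $k_J$ are pairwise orthogonal and generate $L$.
\end{proof}

\subsection{Continuous fields}
We write $\U=\{\Omega,A_t,\Theta\}$ for a continuous field of $C^*$-algebras over a locally compact Hausdorff space $\Omega$, in the sense of \cite[Chapter 10]{Di}. The $C^*$-algebra $\A$ \emph{defined by} $\U$ consists of the sections in $\Theta$ which vanish at infinity. Evaluation at $t$ is a $*$-homomorphism of $\A$ onto $A_t$. Following \cite{CL}, we call $\U$ the \emph{disjoint union} of its restrictions $\U|_{W_\mu}$ when the $W_\mu$ form a partition of $\Omega$ into open sets.

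\section{Necessary conditions for projectivity of closed left ideals}\label{nec}

In this section and the next, $L$ is a $C$-projective closed left ideal of $\A$, and $\rho:L\to\A\pt L$ is a fixed morphism with $\pi\circ\rho=\id_L$ and $\|\rho\|\le C$.

Given $u\in\A\pt L$ and $\varepsilon>0$, we can write
\begin{equation}\label{rep}
u=\sum_{k=1}^\infty b_k\otimes c_k,\qquad
\Big\|\sum_k b_kb_k^*\Big\|\le\|u\|+\varepsilon,\quad
\Big\|\sum_k c_k^*c_k\Big\|\le\|u\|+\varepsilon,
\end{equation}
where all three series converge in norm. Indeed, it is enough to take a nearly optimal representation with $\|b_k\|=\|c_k\|$. We shall use the inequality $\|\sum b_kc_k\|^2\le\|\sum b_kb_k^*\|\,\|\sum c_k^*c_k\|$ and its consequences
\begin{equation}\label{cs}
\sum_k|\varphi(b_k)|^2\le\|\varphi\|^2\Big\|\sum_k b_kb_k^*\Big\|,\qquad
\sum_k|f(c_k)|^2\le\|f\|^2\Big\|\sum_k c_k^*c_k\Big\|
\end{equation}
for functionals $\varphi$ and $f$ in the dual spaces $\A'$ and $L'$. For $x\in L$ and $\varphi\in\A'$, put
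\[
s(x,\varphi)=(\varphi\otimes\id)\rho(x)\in L .
\]

Let $\A$ act on the space $H$ of its universal representation, and fix an orthonormal basis $(\zeta_j)$ of $H$. For $\xi,\eta\in H$ define $f_j^\xi\in L'$ and $\varphi_j^\eta\in\A'$ by
$f_j^\xi(c)=\langle c\xi,\zeta_j\rangle$ and $\varphi_j^\eta(b)=\langle b\zeta_j,\eta\rangle$. Then
\begin{equation}\label{pars}
\begin{gathered}
\sum_j|f_j^\xi(c)|^2=\|c\xi\|^2,\qquad
\sum_j|\varphi_j^\eta(b)|^2=\|b^*\eta\|^2,\\
\sum_j\varphi_j^\eta(b)f_j^\xi(c)=\langle bc\xi,\eta\rangle .
\end{gathered}
\end{equation}

A single tensor \eqref{rep} factors through $\ell^2$, as is familiar from the theory of the Haagerup norm \cite{BLM}. The next lemma uses the module property of $\rho$ to factor all the tensors $\rho(x)$ through one Hilbert space, which moreover lies in $L$ and not merely in its second dual.

\begin{lemma}\label{hilbert}
There is a linear subspace $E\subset L$, with a norm $\|\cdot\|_E$ making it a Hilbert space, such that, for all $x\in L$, $\varphi\in\A'$ and $\xi,\eta\in H$,
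\begin{enumerate}
\item[{\rm (i)}] $\|y\|\le C^{1/2}\|y\|_E$ for $y\in E$;
\item[{\rm (ii)}] $s(x,\varphi)\in E$ and $\|s(x,\varphi)\|_E\le C^{1/2}\|x\|\,\|\varphi\|$;
\item[{\rm (iii)}] $\sum_j\|f_j^\xi\|_{E'}^2\le C\|\xi\|^2$ and $\sum_j\|s(x,\varphi_j^\eta)\|_E^2\le C\|x\|^2\|\eta\|^2$;
\item[{\rm (iv)}] $\langle x\xi,\eta\rangle=\sum_jf_j^\xi\big(s(x,\varphi_j^\eta)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a contractive right approximate identity $(e_\nu)$ of $L$ and numbers $0<\varepsilon_\nu\le1$ tending to $0$ along the same directed set. (If necessary, replace the directed set by its product with $\NN$.) Write $\rho(e_\nu)=\sum_kb_k^\nu\otimes c_k^\nu$ as in \eqref{rep}, with $\varepsilon=\varepsilon_\nu$. Let $\Lim$ denote the limit along an ultrafilter containing all tails of the directed set. The formula
\[
[f,g]=\Lim_\nu\sum_kf(c_k^\nu)\overline{g(c_k^\nu)}
\]
defines a semi-inner product on $L'$. By \eqref{cs}, its seminorm satisfies $|f|\le C^{1/2}\|f\|$. Let $E$ be the set of $y\in L$ for which
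\[
\|y\|_E=\sup\{|f(y)|:f\in L',\ |f|\le1\}
\]
is finite. Then (i) holds. The space $E$ is isometric to a subspace of the dual of $(L',|\cdot|)$, so its norm comes from an inner product. A Cauchy sequence in $E$ converges in $L$ by (i). It converges to the same limit in $E$, because $\|\cdot\|_E$ is lower semicontinuous on $L$. Thus $E$ is a Hilbert space, and $\|f\|_{E'}\le|f|$ for $f\in L'$.

Since $\rho(x)=\lim\rho(xe_\nu)=\lim x\cdot\rho(e_\nu)$, we have
\[
f(s(x,\varphi))=\Lim_\nu\sum_k\varphi(xb_k^\nu)f(c_k^\nu)\qquad(f\in L').
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{slice}
\|s(x,\varphi)\|_E^2\le\Lim_\nu\sum_k|\varphi(xb_k^\nu)|^2 .
\end{equation}
With \eqref{cs} this gives (ii). For any finite set $J$ of indices, \eqref{pars} and \eqref{slice} give
\begin{align*}
\sum_{j\in J}\|f_j^\xi\|^2_{E'}&\le\sum_{j\in J}|f_j^\xi|^2\le\Lim_\nu\sum_k\|c_k^\nu\xi\|^2\le C\|\xi\|^2,\\
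\sum_{j\in J}\|s(x,\varphi_j^\eta)\|_E^2&\le\Lim_\nu\sum_k\|(b_k^\nu)^*x^*\eta\|^2\le C\|x^*\eta\|^2 .
\end{align*}
This proves (iii). Finally, write $\rho(x)=\sum b_k\otimes c_k$ as in \eqref{rep}. The double series $\sum_{j,k}\varphi_j^\eta(b_k)f_j^\xi(c_k)$ converges absolutely, by \eqref{pars} and the Cauchy--Schwarz inequality. Summation over $j$ first gives $\langle\pi(\rho(x))\xi,\eta\rangle=\langle x\xi,\eta\rangle$. Summation over $k$ first gives the right side of (iv).
\end{proof}

Fix an orthonormal basis $(a_i)_{i\in I}$ of $E$.

\begin{theorem}\label{frame}
Every $C$-projective closed left ideal $L$ of a $C^*$-algebra has a frame. More precisely,
\[
C^{-1}p_L\le\sum_{i\in I}a_i^*a_i\le C\,p_L .
\]
\end{theorem}
\begin{proof}
For $\xi\in H$ we have
\[
\sum_i\|a_i\xi\|^2=\sum_j\sum_i|f_j^\xi(a_i)|^2=\sum_j\|f_j^\xi\|_{E'}^2\le C\|\xi\|^2 .
\]
As $a_i=a_ip_L$, the upper bound follows. The same identity, with parts (iii) and (iv) of Lemma \ref{hilbert}, gives
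\[
|\langle x\xi,\eta\rangle|^2\le C\|x\|^2\|\eta\|^2\sum_i\|a_i\xi\|^2\qquad(x\in L).
\]
Take the supremum over unit vectors $\eta$, and let $x$ run through a contractive approximate identity converging to $p_L$. We obtain $\|p_L\xi\|^2\le C\sum_i\|a_i\xi\|^2$.
\end{proof}

\section{Decomposition of projective left ideals}\label{dec}

\begin{theorem}\label{kap}
Let $L$ be a $C$-projective closed left ideal of a $C^*$-algebra $\A$. Then there are an ordinal $\theta$ and an increasing family of closed left ideals $(L_\alpha)_{\alpha\le\theta}$ such that
\begin{enumerate}
\item[{\rm (i)}] $L_0=\{0\}$, $L_\theta=L$, and $L_\beta=\overline{\bigcup_{\alpha<\beta}L_\alpha}$ for limit ordinals $\beta$;
\item[{\rm (ii)}] each $L_\alpha$ is the range of an idempotent morphism $\Pi_\alpha:L\to L$ with $\|\Pi_\alpha\|\le C$ and $\|\id-\Pi_\alpha\|\le C$;
\item[{\rm (iii)}] $L_{\alpha+1}=L_\alpha\oplus D_\alpha$ for $\alpha<\theta$, where the closed left ideal $D_\alpha=L_{\alpha+1}\cap\ker\Pi_\alpha$ is countably generated.
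\end{enumerate}
\end{theorem}

Kaplansky's proof \cite{Ka} uses the coordinate projections of a free module, and $\A\pt L$ need not have such projections. We use those of $E$. They are made continuous for the norm of $L$ by a closing-off argument in the manner of Amir and Lindenstrauss \cite{AL}.

For $S\subset I$, let $E_S$ be the closed span of $\{a_i:i\in S\}$ in $E$, let $P_S$ be the orthogonal projection of $E$ onto $E_S$, and let $L_S$ be the closed left ideal generated by $\{a_i:i\in S\}$. By Theorem \ref{frame}, $L_I=L$.

\begin{lemma}\label{support}
For each $x\in L$ there is a countable set $N(x)\subset I$ such that $s(x,\varphi)\in E_{N(x)}$ for all $\varphi\in\A'$.
\end{lemma}
\begin{proof}
By \eqref{rep}, the set $Y=\{s(x,\varphi):\|\varphi\|\le1\}$ is separable in the norm of $L$. Choose a countable dense subset $Y_0\subset Y$ and a countable set $N(x)$ with $Y_0\subset E_{N(x)}$. Any $y\in Y$ is the limit in $L$ of a sequence from $Y_0$. By Lemma \ref{hilbert}(ii) this sequence is bounded in $E$, so a subsequence converges weakly in $E$ to some $y'\in E_{N(x)}$. The inclusion $E\to L$ is bounded, and therefore $y=y'$.
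\end{proof}

By a \emph{rational vector} we mean a finite linear combination of the $a_i$ whose coefficients have rational real and imaginary parts. For each finite tuple $\mathbf y=(y_1,\dots,y_n)$ of rational vectors, choose a positive functional $\omega_{\mathbf y}$ on $\A$ of norm at most one with $\omega_{\mathbf y}(\sum y_k^*y_k)=\|\sum y_k^*y_k\|$. By Theorem \ref{frame}, the set
\[
M(\mathbf y)=\{i\in I:\omega_{\mathbf y}(a_i^*a_i)\ne0\}
\]
is countable. Call $S\subset I$ \emph{saturated} if $N(a_i)\subset S$ for all $i\in S$, and $M(\mathbf y)\subset S$ for all tuples $\mathbf y$ of rational vectors in $E_S$. The union of a non-empty chain of saturated sets is saturated. Every $S\subset I$ lies in a smallest saturated set, whose cardinality is at most $|S|+\aleph_0$. Let $\mathcal S$ be the collection of finite unions of saturated sets, including the empty union.

\begin{lemma}\label{column}
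For each $S\in\mathcal S$ there is a constant $K_S$ such that
\begin{equation}\label{col}
\Big\|\sum_{k=1}^n(P_Sy_k)^*(P_Sy_k)\Big\|\le K_S\Big\|\sum_{k=1}^ny_k^*y_k\Big\|
\end{equation}
for all $n$ and all $y_1,\dots,y_n\in E$.
\end{lemma}
\begin{proof}
Let $S$ be saturated. By continuity we may assume that the $y_k$ are rational. Put $\mathbf z=(P_Sy_1,\dots,P_Sy_n)$. For $i\notin S$, the element $a_i$ belongs to the left kernel of $\omega_{\mathbf z}$. Hence so does each $y_k-P_Sy_k$. The left side of \eqref{col} therefore equals $\omega_{\mathbf z}(\sum y_k^*y_k)$, and \eqref{col} holds with $K_S=1$.

The operators on $E$ which satisfy an estimate of the form \eqref{col} make up a unital algebra. Since $P_{S\cup S'}=P_S+P_{S'}-P_SP_{S'}$, the general case follows.
\end{proof}

The constants $K_S$ need not be bounded as $S$ varies. They will be used only to prove the convergence of a series.

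\begin{lemma}\label{proj}
For each $S\in\mathcal S$ there is an idempotent morphism $\Pi_S$ of $L$ onto $L_S$ with $\|\Pi_S\|\le C$ and $\|\id-\Pi_S\|\le C$.
\end{lemma}
\begin{proof}
Let $F$ be the closure of $E$ in $L$. By Lemma \ref{column}, $P_S$ extends to a bounded operator $F\to L_S$ which still satisfies \eqref{col}.

Fix $x\in L$ and write $\rho(x)=\sum b_k\otimes c_k$ as in \eqref{rep}. We first replace the $c_k$ by elements of $F$. The formula $c(v)=\sum v_kc_k$ defines a bounded operator $c:\ell^2\to L$. It takes the vector $v_\varphi=(\varphi(b_k))_k$ to $s(x,\varphi)$. Let $R$ be the orthogonal projection of $\ell^2$ onto the closure of the subspace $\{v_\varphi:\varphi\in\A'\}$. Put $c_k'=c(R\delta_k)$, where $(\delta_k)$ is the standard basis. Then $c_k'\in F$, and
\begin{equation}\label{newc}
\sum_k\varphi(b_k)c_k'=c(Rv_\varphi)=s(x,\varphi)\qquad(\varphi\in\A').
\end{equation}
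The column $(c_k')$ is obtained by applying a bounded scalar matrix to the element $(c_k)$ of the Hilbert module $\ell^2\otimes\A$. Hence $\sum(c_k')^*c_k'$ converges in norm. By \eqref{col}, so does $\sum(P_Sc_k')^*(P_Sc_k')$. Consequently the series
\[
z=\sum_kb_k\,P_Sc_k'
\]
converges in $L_S$. As in the proof of Lemma \ref{hilbert}(iv), the double series $\sum_{j,k}\varphi_j^\eta(b_k)f_j^\xi(P_Sc_k')$ converges absolutely, and \eqref{newc} yields
\begin{equation}\label{Pi}
\langle z\xi,\eta\rangle=\sum_jf_j^\xi\big(P_S\,s(x,\varphi_j^\eta)\big)\qquad(\xi,\eta\in H).
\end{equation}
Thus $z$ is independent of the choices made and is linear in $x$. Set $\Pi_Sx=z$.

Both $P_S$ and $\id-P_S$ are contractions on $E$. So \eqref{Pi} and parts (iii) and (iv) of Lemma \ref{hilbert} give $\|\Pi_Sx\|\le C\|x\|$ and $\|x-\Pi_Sx\|\le C\|x\|$. For $a\in\A$, the sequences $(ab_k)$ and $(c_k')$ satisfy \eqref{newc} with $ax$ in place of $x$. Hence $az$ satisfies \eqref{Pi} for $ax$, and $\Pi_S$ is a morphism. Finally, if $i\in S$, then $N(a_i)\subset S$, so $\Pi_Sa_i=a_i$ by \eqref{Pi} and Lemma \ref{hilbert}(iv). Therefore $\Pi_S$ is the identity on $L_S$.
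\end{proof}

\begin{proof}[Proof of Theorem \ref{kap}]
We claim that, for each saturated $S$, there is a well-ordered increasing chain in $\mathcal S$ from $\emptyset$ to $S$ which is continuous at limit ordinals and has countable successive differences. The argument, which goes back to Davies \cite{Da}, is by induction on $\kappa=|S|$.

If $S$ is countable, take the chain $\emptyset\subset S$. Otherwise enumerate $S=\{i_\gamma:\gamma<\kappa\}$. Put $T_0=\emptyset$, and for $0<\beta\le\kappa$ let $T_\beta$ be the smallest saturated set containing $\{i_\gamma:\gamma<\beta\}$. This chain is continuous, $T_\kappa=S$, and $|T_\beta|<\kappa$ for $\beta<\kappa$. Between $T_\beta$ and $T_{\beta+1}$ insert the sets $T_\beta\cup S'$, where $S'$ runs through the chain which the inductive hypothesis provides for $T_{\beta+1}$. These sets belong to $\mathcal S$, and the claim follows.

Let $(S_\alpha)_{\alpha\le\theta}$ be such a chain for $S=I$, and put $L_\alpha=L_{S_\alpha}$ and $\Pi_\alpha=\Pi_{S_\alpha}$. Then (i) and (ii) hold. The ideal $D_\alpha=(\id-\Pi_\alpha)L_{\alpha+1}$ is generated by the elements $a_i-\Pi_\alpha a_i$ with $i\in S_{\alpha+1}\setminus S_\alpha$. This proves (iii).
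\end{proof}

We record how many of the summands can survive in a quotient of $\A$.

\begin{lemma}\label{survive}
In the situation of Theorem {\rm\ref{kap}}, let $\sigma$ be a $*$-homomorphism of $\A$ onto a $C^*$-algebra $B$, and let $J=\{\alpha<\theta:\sigma(D_\alpha)\ne\{0\}\}$.
\begin{enumerate}
\item[{\rm (i)}] If $B=M_n(\CC)$, then $J$ has at most $n$ elements.
\item[{\rm (ii)}] If $L=\A$ and $B$ is $\sigma$-unital, then $J$ is countable.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in D_\alpha$ and $y\in L_\alpha$ we have $x=(\id-\Pi_\alpha)(x-y)$. Hence $\|\sigma(x)\|\le C\|\sigma(x)-\sigma(y)\|$, by Lemma \ref{maps}. Thus the chain of left ideals $\overline{\sigma(L_\alpha)}$ increases strictly at each $\alpha\in J$. This gives (i).

In (ii), suppose that $J$ is uncountable, and let $\beta$ be the supremum of its first $\omega_1$ members. Choose $h\in\A$ with $\sigma(h)$ strictly positive. As $\beta$ has uncountable cofinality, $\Pi_\beta h\in L_\alpha$ for some $\alpha<\beta$. For $x\in L_\beta$ and $a\in\A$,
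\[
\|\sigma(x)-\sigma(a\,\Pi_\beta h)\|=\|\sigma(\Pi_\beta(x-ah))\|\le C\|\sigma(x)-\sigma(a)\sigma(h)\| .
\]
The right side can be made arbitrarily small by the choice of $a$. Hence $\sigma(L_\beta)\subset\overline{\sigma(L_\alpha)}$, although $J$ has members between $\alpha$ and $\beta$. This is a contradiction.
\end{proof}

\section{Sufficient conditions for projectivity}\label{suff}

For a $\sigma$-unital algebra, Lykova's construction \cite{Ly1} gives a splitting of norm at most $16$; see \cite[Section 6]{CL}. We need one of norm one.

\begin{lemma}\label{single}
Let $h\in\A$ be positive and let $D=\overline{\A h}$. There is a morphism $\rho:D\to\A\pt D$ with $\pi\circ\rho=\id_D$ such that, for each $x\in D$, the element $\rho(x)$ lies in the closed convex hull of
\[
\{xu\otimes v:\ u,v\in C^*(h),\ \|u\|\le1,\ \|v\|\le1\}.
\]
\end{lemma}
\begin{proof}
Assume that $\|h\|\le1$, and put $\mathcal C=C_0(0,1]$. Choose $g_n\in\mathcal C$ with $0\le g_n\le1$, $g_n=1$ on $[e^{-n},1]$ and $g_n=0$ on $(0,e^{-n-1}]$. The Fej\'er measure $d\mu(\tau)=(1-\cos\tau)\,d\tau/(\pi\tau^2)$ is a probability measure on $\RR$ with Fourier transform $r\mapsto\max(1-|r|,0)$. Put $\chi_\tau(s)=s^{i\tau}$ and consider the Bochner integral
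\[
w_n=\int_\RR g_n\chi_\tau\otimes g_{n+2}\chi_{-\tau}\,d\mu(\tau)\in\mathcal C\pt\mathcal C .
\]
Since $\mathcal C$ has the approximation property, an element of $\mathcal C\pt\mathcal C$ is determined by the corresponding function of two variables. For $w_n$ this function is
\[
w_n(s,t)=g_n(s)\max\big(1-|\log(s/t)|,0\big),
\]
because $g_{n+2}(t)=1$ wherever the right side is non-zero. So, if $f\in\mathcal C$ vanishes near $0$, the sequence $f\cdot w_n$ is eventually constant.

Let $W_n\in\A\pt D$ be the image of $w_n$ under the functional calculus of $h$. Then $\|W_n\|\le1$ and $\pi(W_n)=g_n(h)$. The sequence $x\cdot W_n$ is eventually constant when $x=af(h)$, with $a\in\A$ and $f$ as above, and these elements are dense in $D$. Hence $\rho(x)=\lim x\cdot W_n$ exists for all $x\in D$. This map has the stated properties.
\end{proof}

\begin{theorem}\label{uncond}
If $L$ is a $K$-unconditional sum of countably generated closed left ideals $D_\alpha$, then $L$ is $K^4$-projective.
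\end{theorem}
\begin{proof}
All sums over $\alpha$ below are finite. Each choice of signs defines a morphism $\sum x_\alpha\mapsto\sum\varepsilon_\alpha x_\alpha$ of $L$, of norm at most $K$, which is its own inverse. Apply Lemma \ref{maps} and average over the signs. For $x=\sum x_\alpha$, with $x_\alpha\in D_\alpha$, this gives
\begin{equation}\label{square}
K^{-2}xx^*\le\sum x_\alpha x_\alpha^*\le K^2xx^* .
\end{equation}

Write $D_\alpha=\overline{\A h_\alpha}$ with $h_\alpha\ge0$, and let $u_\alpha,v_\alpha$ be contractions in $C^*(h_\alpha)$. By \eqref{square},
\[
\Big\|\sum x_\alpha u_\alpha\Big\|^2\le K^2\Big\|\sum x_\alpha u_\alpha u_\alpha^*x_\alpha^*\Big\|\le K^4\|x\|^2 .
\]
The positive contractions $d_\alpha=v_\alpha v_\alpha^*\in D_\alpha$ satisfy $\|\sum d_\alpha\|^2\le K^2\|\sum d_\alpha^2\|\le K^2\|\sum d_\alpha\|$. Therefore $\|\sum d_\alpha\|\le K^2$, and $\|\sum v_\alpha\|\le K^2$ by \eqref{square}. The tensor $\sum x_\alpha u_\alpha\otimes v_\alpha$ is the average over the signs of
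\[
\Big(\sum x_\alpha\varepsilon_\alpha u_\alpha\Big)\otimes\Big(\sum\varepsilon_\alpha v_\alpha\Big)
\]
(compare \cite[Theorem II.2.44]{He2}), so its norm is at most $K^4\|x\|$.

Let $\rho_\alpha$ be given by Lemma \ref{single} for $h_\alpha$. By convexity, $\|\sum\rho_\alpha(x_\alpha)\|\le K^4\|x\|$ in $\A\pt L$. Thus $x\mapsto\sum\rho_\alpha(x_\alpha)$ extends to a morphism on $L$ of norm at most $K^4$ which is a right inverse of $\pi$.
\end{proof}

\section{Projectivity and paracompactness}\label{para}

Let $\ell^2(I,\widetilde\A)$ be the left Hilbert module of families $(z_i)_{i\in I}$ in $\widetilde\A$ for which $\sum z_iz_i^*$ converges in norm.

\begin{theorem}\label{one}
Let $L$ be a closed left ideal of an arbitrary $C^*$-algebra $\A$. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $L$ is $1$-projective;
\item[{\rm (ii)}] $L$ has a partition of unity;
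\item[{\rm (iii)}] $L$ is paracompact;
\item[{\rm (iv)}] as a left Hilbert module, $L$ is unitarily equivalent to an orthogonal direct summand of $\ell^2(I,\widetilde\A)$ for some set $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). By Theorem \ref{frame}, the elements $h_i=a_i^*a_i$ have strong sum $p_L$. For finite $J\subset I$ put $r_J=p_L-\sum_{i\in J}h_i$, so that $0\le r_J\le1$. If $x\in L$, the elements $xr_Jx^*$ belong to $\A$. They decrease pointwise to $0$ on the weak-$*$ compact set of positive functionals of norm at most one. By Dini's theorem, $\|xr_J\|^2\le\|xr_Jx^*\|\to0$.

(ii) $\Rightarrow$ (iii). The $h_i$ generate $L$, and the norm convergent sum $\sum_ih_jh_i$ has only countably many non-zero terms. Apply Lemma \ref{star}.

(iii) $\Rightarrow$ (i). Let $(k_\alpha)$ be pairwise orthogonal positive generators. If $x_\alpha\in\overline{\A k_\alpha}$, then $x_\alpha x_\beta^*=0$ for $\alpha\ne\beta$. Hence $L$ is the $1$-unconditional sum of the ideals $\overline{\A k_\alpha}$, and Theorem \ref{uncond} applies.

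(ii) $\Leftrightarrow$ (iv). This is a case of the characterisation of standard frames in \cite{FL}; we recall the argument. Given (ii), the isometry $x\mapsto(xh_i^{1/2})$ has the adjoint $(z_i)\mapsto\sum z_ih_i^{1/2}$, so its range is an orthogonal summand. Conversely, let $V:L\to\ell^2(I,\widetilde\A)$ be an adjointable isometry, and put $y_i=V^*\delta_i$. Then $Vx=(xy_i^*)$, and so $x=V^*Vx=\sum xy_i^*y_i$.
\end{proof}

Recall that $\A$ is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite upper bound.

\begin{theorem}\label{subhom}
A closed left ideal of a subhomogeneous $C^*$-algebra is projective if and only if it is an unconditional sum of countably generated closed left ideals.
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{uncond}. Conversely, let $L$ be $C$-projective, with $C\ge1$, and let $n$ bound the dimensions of the irreducible representations. By transfinite induction, the ideals $D_\alpha$ of Theorem \ref{kap} have dense span in $L$.

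Let $x=\sum x_\alpha$ be a finite sum with $x_\alpha\in D_\alpha$, and let $\sigma$ be an irreducible representation. By Lemma \ref{survive}, $\sigma(D_\alpha)\ne\{0\}$ only for certain indices $\alpha_1<\dots<\alpha_r$, where $r\le n$. Put $y_k=x_{\alpha_1}+\dots+x_{\alpha_k}$ and $y_0=0$. Then
\[
\sigma(y_r)=\sigma(x),\qquad y_{k-1}=\Pi_{\alpha_k}y_k,\qquad x_{\alpha_k}=(\id-\Pi_{\alpha_k})y_k .
\]
By Lemma \ref{maps}, $\|\sigma(x_{\alpha_k})\|\le C^n\|x\|$ for every $k$. Taking the supremum over $\sigma$, we get $\|\sum\varepsilon_\alpha x_\alpha\|\le nC^n\|x\|$.
\end{proof}

When $n=1$, each character is non-zero on at most one $D_\alpha$. The ideals $D_\alpha$ are then pairwise orthogonal, and we recover Helemskii's theorem. Already for $n=2$ orthogonality cannot be achieved.

\begin{example}\label{plank}
\emph{For every $\varepsilon>0$ there is a $C^*$-algebra, with irreducible representations of dimension at most two, which is $(1+\varepsilon)$-projective over itself but is not paracompact.}

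Let $\Gamma$ be an uncountable discrete space, and let $X=\Gamma^+\times\NN^+$ be the product of the one-point compactifications of $\Gamma$ and $\NN$. Take rank one projections $P,Q\in M_2(\CC)$ with $c=\|PQ\|\in(0,1)$. Let $\A\subset C(X,M_2(\CC))$ be the $C^*$-algebra generated by the projections
\[
p_\gamma=1_{\{\gamma\}\times\NN^+}\,P\quad(\gamma\in\Gamma),\qquad q_n=1_{\Gamma^+\times\{n\}}\,Q\quad(n\in\NN).
\]
The left ideals $\A p_\gamma$ and $\A q_n$ have dense span. At any point of $X$, at most one $p_\gamma$ and at most one $q_n$ is non-zero. For matrices $x=xP$ and $y=yQ$ we have $\pm(xy^*+yx^*)\le c(xx^*+yy^*)$. It follows that the sum of these ideals is $K$-unconditional with $K^2=(1+c)/(1-c)$. By Theorem \ref{uncond}, $\A$ is $(1+\varepsilon)$-projective when $c$ is small.

Suppose that $(h_i)$ is a partition of unity for $\A$. The set $J$ of those $i$ for which $q_nh_i\ne0$ for some $n$ is countable. The elements $h_i$, $i\in J$, lie in the $C^*$-algebra generated by countably many of the given projections. Choose $\gamma$ such that $p_\gamma$ is not among these. Then $h_i(\gamma,\infty)=0$ for $i\in J$. For $i\notin J$ we have $Qh_i(\gamma,n)=0$ for all $n$, so $Qh_i(\gamma,\infty)=0$. Since $h_i(\gamma,\infty)\in\CC P$ and $QP\ne0$, again $h_i(\gamma,\infty)=0$. This contradicts $p_\gamma=\sum p_\gamma h_i$. By Theorem \ref{one}, $\A$ is not paracompact.
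\end{example}

\section{Left projectivity of $C^*$-algebras satisfying the Suslin condition}\label{sus}

\begin{definition}
A family $(h_i)$ of positive elements of a $C^*$-algebra $B$ \emph{has bounded sums} if its finite sums are uniformly bounded in norm. We say that $B$ satisfies the \emph{Suslin condition} if every such family has only countably many non-zero members. We say that $B$ satisfies the \emph{local Suslin condition} if, for every such family and every $a\in B$, the set $\{i:h_ia\ne0\}$ is countable.
\end{definition}

Both conditions pass to $C^*$-subalgebras. A topological space satisfies the Suslin condition if every family of pairwise disjoint non-empty open sets is countable. The following lemma is known; compare \cite{Ro}.

\begin{lemma}\label{baire}
In a Baire space satisfying the Suslin condition, every point-finite family $(U_i)$ of non-empty open sets is countable.
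\end{lemma}
\begin{proof}
Let $n(t)$ be the number of indices $i$ with $t\in U_i$. The sets $\{t:n(t)\le m\}$ are closed, so every non-empty open set contains a non-empty open set $V$ on which $n$ is bounded. If $n|_V$ attains its maximum at $t$, then $V\cap\bigcap\{U_i:t\in U_i\}$ meets only finitely many $U_i$. Hence a maximal disjoint family of non-empty open sets, each meeting only finitely many $U_i$, has dense union. This family is countable, and every $U_i$ meets one of its members.
\end{proof}

\begin{proposition}\label{classes}
{\rm (i)} $C_0(\Omega)$ satisfies the Suslin condition if and only if $\Omega$ does.

{\rm (ii)} A $C^*$-algebra with a faithful state satisfies the Suslin condition. In particular, so does every $C^*$-algebra on a separable Hilbert space.

{\rm (iii)} A $C^*$-algebra with a faithful densely defined weight satisfies the local Suslin condition.

{\rm (iv)} A liminal $C^*$-algebra satisfies the local Suslin condition if its spectrum is covered by open sets satisfying the Suslin condition.
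\end{proposition}
\begin{proof}
Let $(h_i)$ be a positive family whose finite sums have norm at most one.

(i) If $\Omega$ satisfies the Suslin condition, apply Lemma \ref{baire}, for each $m\in\NN$, to the non-empty sets $\{t:h_i(t)>1/m\}$. Conversely, disjoint non-empty open sets support a family of non-zero functions with bounded sums.

(ii) If $\omega$ is a faithful state, then $\sum\omega(h_i)\le1$, so only countably many $h_i$ are non-zero.

(iii) Let $\omega$ be the weight. If $\omega(a^*a)<\infty$, then $\sum\omega(a^*h_ia)\le\omega(a^*a)$, so $\{i:h_ia\neq0\}$ is countable. Every element of the algebra is the limit of a sequence of such $a$.

(iv) Fix $a$ and $\varepsilon>0$. By \cite[3.3.2, 3.3.7 and 3.4.13]{Di}, the subsets $U_i=\{\sigma:\|\sigma(a^*h_ia)\|>\varepsilon\}$ of the spectrum are open, they lie in the quasi-compact set $\{\sigma:\|\sigma(a)\|^2\ge\varepsilon\}$, and the spectrum is a Baire space. So the $U_i$ lie in a finite union of open sets satisfying the Suslin condition, and this union is a Baire space satisfying the same condition. For each $\sigma$ the operator $\sigma(a)$ is compact, so $\sum\sigma(a^*h_ia)$ converges in norm. Hence $(U_i)$ is point-finite, and only countably many $U_i$ are non-empty. Now let $\varepsilon$ run through the numbers $1/m$.
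\end{proof}

Part (iii) includes all reduced group $C^*$-algebras and all simple $C^*$-algebras with a non-zero densely defined lower semicontinuous trace. In the next theorem the hypotheses are placed on the hereditary subalgebra $L\cap L^*$, so they hold for every $L$ if they hold for $\A$.

\begin{theorem}\label{suslin}
Let $L$ be a closed left ideal of a $C^*$-algebra, and suppose that $L\cap L^*$ satisfies the local Suslin condition. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $L$ is projective;
\item[{\rm (ii)}] $L$ has a frame;
\item[{\rm (iii)}] $L$ is paracompact;
\item[{\rm (iv)}] $L$ is $1$-projective.
\end{enumerate}
If $L\cap L^*$ satisfies the Suslin condition, they are also equivalent to
\begin{enumerate}
\item[{\rm (v)}] $L$ is countably generated.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{frame} gives (i) $\Rightarrow$ (ii). If $(a_i)$ is a frame, the elements $h_i=a_i^*a_i\in L\cap L^*$ have bounded sums and generate $L$. By the local Suslin condition, Lemma \ref{star} applies to them, so (ii) $\Rightarrow$ (iii). Theorem \ref{one} gives (iii) $\Rightarrow$ (iv), and (iv) $\Rightarrow$ (i) is trivial. Under the Suslin condition only countably many $h_i$ are non-zero, so (ii) $\Rightarrow$ (v). Finally, (v) $\Rightarrow$ (iii), since a countably generated ideal has a single positive generator.
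\end{proof}

The commutative case of the next statement is due to Cushing and Lykova \cite[Corollary 6.4]{CL}.

\begin{corollary}\label{sepH}
Let $\A$ be a $C^*$-algebra on a separable Hilbert space or, more generally, one with a faithful state. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\A$ is left projective;
\item[{\rm (ii)}] $\A$ has a strictly positive element;
\item[{\rm (iii)}] $\HH^2(\A,X)=\{0\}$ for every right annihilator Banach $\A$-bimodule $X$.
\end{enumerate}
Moreover, $\A$ is hereditarily projective if and only if all its closed left ideals are countably generated.
\end{corollary}
\begin{proof}
Combine Theorem \ref{suslin}, Proposition \ref{classes}(ii) and the cohomological criterion recalled in Section \ref{defs}.
\end{proof}

\begin{example}
Let $\A$ be the closed ideal generated by the finite projections in a factor of type $\mathrm{II}_\infty$ on a separable Hilbert space. \emph{This simple $C^*$-algebra is not left projective.} Indeed, let $h\in\A$ be positive, and let $q_n$ be its spectral projection for $[1/n,\infty)$, which is finite. Choose pairwise orthogonal non-zero projections $r_n\le1-q_n$ of trace at most $2^{-n}$. Then $r=\sum r_n$ belongs to $\A$, and $\|r(1-q_n)\|=1$ for all $n$. Hence $r\notin\overline{\A h}$, and $\A$ has no strictly positive element.
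\end{example}

\begin{example}
Bice and Koszmider \cite{BK}, improving a construction of Akemann and Doner, found a $C^*$-subalgebra of $\ell^\infty(\NN,M_2(\CC))$ all of whose commutative $C^*$-subalgebras are separable, and which has a quotient $c_0(\Gamma)$ with $\Gamma$ uncountable. It is not $\sigma$-unital, so by Corollary \ref{sepH} it is not left projective. Yet all its commutative $C^*$-subalgebras are hereditarily projective. Thus the necessary condition of \cite{Ly2} for hereditary projectivity does not even imply left projectivity.
\end{example}

Our criteria carry over to relative projectivity of quantum (operator) modules. By \cite{He3}, this is the existence of a completely bounded morphism which is right inverse to multiplication on the operator-projective tensor product $\A_+\pt_{op}L$.

\begin{corollary}
Let $L$ be a closed left ideal of a $C^*$-algebra which is subhomogeneous or satisfies the local Suslin condition. Then $L$ is relatively projective as a quantum module if and only if it is projective as a Banach module.
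\end{corollary}
\begin{proof}
A Banach module splitting $\rho$, regarded as a map into $\A_+\pt_{op}L$, is the pointwise limit of the maps $x\mapsto x\cdot\rho(e_\nu)$. These have completely bounded norm at most $\|\rho\|$, so $\rho$ is completely bounded.

Conversely, a quantum splitting gives a bounded splitting with values in the Haagerup tensor product $\A\otimes_hL$. Sections \ref{nec} and \ref{dec} use only the representations \eqref{rep} and the continuity of the slice maps, the multiplication map and the module action. All of these are available for $\A\otimes_hL$ \cite[Section 1.5]{BLM}. So the conclusions of Theorems \ref{frame} and \ref{kap} hold for $L$. The proofs of Theorems \ref{subhom} and \ref{suslin} then show that $L$ is projective as a Banach module.
\end{proof}

\section{Left projectivity of $C^*$-algebras of continuous fields}\label{fields}

Under a hypothesis of $\sigma$-local triviality, left projectivity forces the base of a field to be paracompact \cite[Theorem 4.7]{CL}. For general fields the exact restriction on the base is a weaker covering property. A cover is \emph{point-countable} if each point belongs to only countably many of its members.

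\begin{theorem}\label{base}
For a locally compact Hausdorff space $\Omega$, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\Omega$ has a point-countable cover by $\sigma$-compact open sets;
\item[{\rm (ii)}] some continuous field of non-zero separable elementary $C^*$-algebras over $\Omega$ defines a paracompact $C^*$-algebra;
\item[{\rm (iii)}] some continuous field of non-zero $\sigma$-unital $C^*$-algebras over $\Omega$ defines a left projective $C^*$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $(U_i)_{i\in I}$ be such a cover, and let $e_{ij}$ be the matrix units of $\K(\ell^2(I))$. The functions $fe_{ij}$, where $f$ is continuous with compact support in $U_i\cap U_j$, span a $*$-subalgebra of $C_0(\Omega,\K(\ell^2(I)))$ which is also a $C_0(\Omega)$-module. Its closure $\A$ is therefore the algebra defined by a continuous field; see \cite[10.3.2 and 10.4.2]{Di}. The fibre at $t$ is $\K(\ell^2(\{i:t\in U_i\}))$. Choose $f_i\in C_0(\Omega)$ which is positive on $U_i$ and zero elsewhere. The elements $f_ie_{ii}\in\A$ are pairwise orthogonal. They generate $\A$ as a left ideal, since $fe_{ij}=((f/f_j)e_{ij})(f_je_{jj})$.

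(ii) $\Rightarrow$ (iii) follows from Theorem \ref{one}.

(iii) $\Rightarrow$ (i). Apply Theorem \ref{kap} to $L=\A$, the algebra defined by the field, and write $D_\alpha=\overline{\A k_\alpha}$ with $k_\alpha\ge0$. The sets $U_\alpha=\{t:k_\alpha(t)\ne0\}$ are open and $\sigma$-compact. They cover $\Omega$, because the $k_\alpha$ generate $\A$ and the fibres are non-zero. The cover is point-countable by Lemma \ref{survive}(ii), applied to the evaluation maps.
\end{proof}

Such a space need not even be normal. In the notation of Example \ref{plank}, take $\Omega=X\setminus\{(\infty,\infty)\}$. It is covered by the compact open sets $\{\gamma\}\times\NN^+$ and $\Gamma^+\times\{n\}$, and each point lies in at most two of them. But its closed subsets $\Gamma\times\{\infty\}$ and $\{\infty\}\times\NN$ have no disjoint neighbourhoods.

This cannot happen if $\Omega$ is \emph{locally separable}, that is, covered by separable open sets. Manifolds and locally compact metrizable spaces are examples. Over such spaces we can describe the fields themselves.

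\begin{theorem}
Let $\Omega$ be a locally separable, locally compact Hausdorff space, let $\U=\{\Omega,A_t,\Theta\}$ be any continuous field of non-zero $\sigma$-unital $C^*$-algebras, and let $\A$ be defined by $\U$. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\A$ is left projective;
\item[{\rm (ii)}] $\U$ is a disjoint union of fields, each of which defines a $\sigma$-unital $C^*$-algebra;
\item[{\rm (iii)}] $\HH^2(\A,X)=\{0\}$ for every right annihilator Banach $\A$-bimodule $X$.
\end{enumerate}
When they hold, $\Omega$ is paracompact.
\end{theorem}
\begin{proof}
The equivalence of (i) and (iii) was recalled in Section \ref{defs}. If (ii) holds, then $\A$ is a $c_0$-sum of $\sigma$-unital algebras. It is therefore paracompact, and Theorem \ref{one} gives (i).

Assume (i), and take $k_\alpha$ and $U_\alpha$ as in the proof of Theorem \ref{base}. By point-countability, a separable open set meets only countably many $U_\alpha$. Each $U_\beta$ is $\sigma$-compact, so it is covered by countably many separable open sets, and hence it meets only countably many $U_\alpha$. Join $\alpha$ and $\beta$ by an edge when $U_\alpha\cap U_\beta\neq\emptyset$. The components $J$ of this graph are countable, and the sets $W_J=\bigcup_{\alpha\in J}U_\alpha$ partition $\Omega$ into $\sigma$-compact open sets. In particular, $\Omega$ is paracompact. The algebra defined by $\U|_{W_J}$ is a direct summand of $\A$, and is generated as a left ideal by $\{k_\alpha:\alpha\in J\}$. Hence it is $\sigma$-unital.
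\end{proof}

\end{document}
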